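\documentclass[preprint,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\mn}{\mu\nu}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dd}{d^{\dagger}}
\newcommand{\C}{{\cal C}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{Nonlinear massive gravity with Gauss-Bonnet term:
No van Dam-Veltman-Zakharov discontinuity for exact solutions in AdS space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the massless limit of ghost-free massive gravity in anti de Sitter space is smooth for exact solutions of the nonlinear field equations. This holds for every de Rham-Gabadadze-Tolley potential in any dimension $n\ge4$, with or without a Gauss-Bonnet term. The source must be small but needs no spatial symmetry. It may be Euclidean, stationary, or switched on analytically from the far past. Its allowed size is independent of the graviton mass $M$, and the metric differs from the massless one by $O(M^2/|\Lambda|)$. Some restriction on the source is necessary, even when $M^2\propto\Lambda^2$.
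\end{abstract}

\maketitle

The van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{DVZ} disappears from the graviton propagator in (anti) de Sitter space when $M^2/\Lambda\to0$ \cite{HIG,KMP,POR}. Myung \cite{MYU} proposed to replace the Pauli-Fierz term in this statement by a ghost-free term in a nonlinear action, with $M^2\propto\Lambda^2$. His candidate, the Gauss-Bonnet term, does not in fact produce a mass \cite{NEU}. Ghost-free nonlinear mass terms were found later by de Rham, Gabadadze and Tolley (dRGT) \cite{DRGT,HR}. The massless limit in anti de Sitter (AdS) space has also been studied at one loop \cite{DDLS,GMR}, by power counting \cite{AGS}, and in a decoupling limit \cite{DHJ}. In that limit the Planck mass goes to infinity, and one is left with a linear graviton and a separate self-interacting Proca field. These results do not decide whether solutions of the full theory, at fixed Newton constant and fixed source, exist for all small $M$ and converge to solutions of Einstein's equation.

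In this letter we show that they do, if the source is small on the AdS scale. As far as we know, this is the first proof of a smooth massless limit for exact dRGT solutions with sources of no symmetry. The obstacle is that the equation for the St\"uckelberg fields is degenerate, because the ghost has been removed. A direct iteration therefore loses derivatives. We use the constraints of the theory to replace this equation by an equivalent system which loses none and does not contain $M$.

Our action in $n\ge4$ dimensions is
\beq
I=\frac{1}{16\pi G}\int d^nx\sqrt{|g|}\,\Big\{R-2\Lambda+\alpha\big(R^2-4R_{\mn}^2+R_{\mn\rho\sigma}^2\big)+2\kappa M^2U\Big\}+I_{\rm matter},
\label{act}
\eeq
\beq
U=\sum_{j=2}^{n}a_jS_j(E-1),\qquad a_2=1,\qquad E=\sqrt{g^{-1}f},\qquad f=\phi^*\bar g .
\eeq
Here $S_j$ are the elementary symmetric polynomials and $a_3,\dots,a_n$ are arbitrary. The metric $\bar g$ is that of global AdS space of radius $\ell$, with signature $(-+\dots+)$, and $\phi$ is the St\"uckelberg map. We also allow Euclidean signature, with the same field equation. We set $\ell=1$ and
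\beq
\Lambda=-\tfrac12(n-1)(n-2)\big[1-\alpha(n-3)(n-4)\big],\qquad \kappa=1-2\alpha(n-3)(n-4),
\eeq
and assume $\kappa>0$.

It is convenient to write $U$ in terms of determinants. Choose $n+1$ distinct numbers $s_i\in(0,1)$ and solve the Vandermonde system $\sum_ic_is_i^j=a_j$ for $0\le j\le n$, with $a_0=a_1=0$. For a function of $s$ write $\langle u\rangle=\sum_ic_iu(s_i)$, and put
\beq
E_s=1+s(E-1),\qquad D=\det E_s,\qquad N=E_s^{-1}.
\eeq
Then $U=\langle D\rangle$. Let $e^a$ and $\theta^a=E^a{}_be^b$ be orthonormal coframes of $g$ and $f$. Since $\sqrt{|g|}\,D=\det[(1-s)e+s\theta]$, the field equation is
\beq
{\cal E}_{\mn}+M^2X_{\mn}=J_{\mn},\qquad X=-\langle(1-s)DN\rangle ,
\label{feq}
\eeq
where
\beq
\kappa\,{\cal E}^\mu{}_\nu=G^\mu{}_\nu+\Lambda\delta^\mu_\nu-\frac{\alpha}{8}\,\delta^{\mu abcd}_{\nu pqrs}R^{pq}{}_{ab}R^{rs}{}_{cd},\qquad \kappa J_{\mn}=8\pi G\,T_{\mn}.
\label{love}
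\eeq
For conserved $T_{\mn}$ the equation for $\phi$ follows from Eq.~(\ref{feq}) by the Bianchi identity.

The vacuum is $g=f=\bar g$, with $\bar R^{ab}{}_{cd}=-\delta^{ab}_{cd}$. Varying the last term of Eq.~(\ref{love}) there gives $-2\alpha(n-3)(n-4)\,\delta G^\mu{}_\nu$. Hence the linearization of ${\cal E}$ is the massless Einstein operator for every $\alpha$. For $n=4$ the five-index delta vanishes identically, so the mass $M_{GB}$ of Ref.~\cite{MYU} is absent. The mass comes from $X=\tr(E-1)-(E-1)+\dots$, which is the Pauli-Fierz term.

We now introduce the deviation from the vacuum, without any truncation. We write $g=\bar g+h$ and obtain $e^a$ by applying $(1+\bar g^{-1}h)^{1/2}$ to a coframe of $\bar g$. Because $\phi$ is present, the harmonic gauge
\beq
y_\nu\equiv\bar\nabla^\mu\big(h_{\mn}-\tfrac12\bar g_{\mn}\bar g^{\rho\sigma}h_{\rho\sigma}\big)=0
\eeq
is available also for $M\ne0$. To describe $\phi$, regard AdS space as (the cover of) the quadric $x\cdot x=-1$ in flat space. A vector field $\xi$ and a two-form $B$ define at each $x$ a generator $Z$ of the isometry group, by $Zx=\xi$ and $Zv=Bv+(\xi\cdot v)x$ for tangent vectors $v$. We put
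\beq
P=\exp Z,\qquad \phi(x)=P(x)\,x,\qquad \theta=P^{-1}d\phi .
\label{par}
\eeq
Since $P(x)$ maps the tangent space at $x$ isometrically to that at $\phi(x)$, $\theta$ is an orthonormal coframe of $f$. Its spin connection $\Omega$ is the background one, $\bar\omega$, plus the tangential block of $P^{-1}dP$. The expansion $P^{-1}dP=\sum_j(-{\rm ad}\,Z)^jdZ/(j+1)!$ expresses $\theta$ and $\Omega$ as convergent series in $Z$ and $\bar\nabla Z$, beginning with
\beq
\theta^a{}_b=\delta^a_b+\bar\nabla_b\xi^a-B^a{}_b+\dots,\qquad
(\Omega-\bar\omega)_c{}^{ab}=\bar\nabla_cB^{ab}+\delta^a_c\xi^b-\delta^b_c\xi^a+\dots
\label{lin}
\eeq
The field $B$ is a Lorentz St\"uckelberg field, as in Refs.~\cite{LS}. From now on $E$ is \emph{defined} by $\theta^a=E^a{}_be^b$. It equals $\sqrt{g^{-1}f}$ when the two-form $F=e_a\wedge\theta^a$ vanishes, that is, when $E$ is symmetric.

We consider three classes of fields.

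(E) Euclidean fields on hyperbolic space $dr^2+\sinh^2r\,d\Omega^2_{n-1}$.

(S) Stationary fields on $\bar g=-\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\Omega^2_{n-2}$.

(T) Time-dependent fields on the part $t<0$ of the same spacetime. For a fixed $\nu>0$, their components are holomorphic in $z=e^{\nu t}$ for $|z|<1$, continuous for $|z|\le1$, and real for real $z$. This includes every finite sum $\sum_{j\ge0}e^{j\nu t}\psi_j$ with stationary $\psi_j$.

In cases (S) and (T) we set $t=i\tau$. A field then becomes a complex tensor on hyperbolic space $\cosh^2r\,d\tau^2+dr^2+\sinh^2r\,d\Omega^2_{n-2}$, periodic in $\tau$ and without negative Fourier modes. We use this tensor to define norms. Fix $\beta$ with
\beq
\beta(n-1-\beta)>2 ,
\label{beta}
\eeq
which means $1<\beta<2$ for $n=4$, and let $w=(\cosh r)^{-\beta}$. Let $\C^k$ be the Banach space of fields in the chosen class with finite norm
\beq
\|\psi\|_k=\sup_x\,w(x)^{-1}\|\psi\|_{C^{k,1/2}(\text{unit ball at }x)} .
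\eeq
Products and contractions are bounded operations on $\C^k$, and $\bar\nabla$ maps $\C^{k+1}$ to $\C^k$. In case (T) the maximum modulus principle shows that the norm controls the real Lorentzian field and its derivatives on $t<0$. Conversely, an identity that holds for real $t<0$ holds for all $|z|\le1$.

The matter must be conserved in the metric that it produces. Fix $k\ge2$. By a \emph{source} we mean a twice continuously differentiable map $(h,\sigma)\mapsto J(h,\sigma)\in\C^k$, defined for small $h\in\C^{k+2}$ and small data $\sigma$ in some Banach space, such that
\beq
J(h,0)=0,\qquad \nabla^\mu J_{\mn}=0 .
\label{src}
\eeq
Here and below $\nabla$ belongs to $g$. We will see that every conserved source of the linear theory in $\C^k$ has such a completion. Our main result is the following.

\emph{In each of the three classes and for any source, there are constants $\epsilon,C>0$, independent of $M$, with this property. For $0\le M^2\le\epsilon$ and $\|\sigma\|\le\epsilon$, Eq.~(\ref{feq}) has an exact solution $(h_M,Z_M)\in\C^{k+2}\times\C^{k+1}$ with $y=0$ and $F=0$. It obeys $\|h_M\|_{k+2}+\|Z_M\|_{k+1}\le C\|\sigma\|$ and}
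\beq
\|h_M-h_0\|_{k+2}+\|Z_M-Z_0\|_{k+1}\le C\,M^2\ell^2\,\|\sigma\| ,
\label{main}
\eeq
\emph{where $\bar g+h_0$ solves the massless equation ${\cal E}=J$. For $M>0$ it is the only solution with $y=F=0$ in a neighbourhood of the vacuum that does not depend on $M$. If $J$ is analytic, the solution is jointly analytic in $(M^2,\sigma)$, including at $M=0$.}

The proof begins with the constraints. They are the $n$-dimensional form of those found in Refs.~\cite{DMZ,DSWZ}. We derive them because we need their form away from $F=0$. Let $\omega$ be the spin connection of $e^a$ and $K^{ab}=\omega^{ab}-\Omega^{ab}=K_p{}^{ab}e^p$. The connection $\Omega$ has no torsion and has curvature $-\theta^a\wedge\theta^b$. Therefore
\beq
\nabla_{[p}E^a{}_{q]}=K_{[p}{}^a{}_{|c|}E^c{}_{q]},\qquad
d^\nabla K^{ab}=R^{ab}+\theta^a\wedge\theta^b+K^a{}_c\wedge K^{cb}.
\label{str}
\eeq
Denote the first three derivatives of $D$ with respect to the entries of $E_s$ by
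\beq
Q^p_a=DN^p{}_a,\qquad Q^{pq}_{ab}=D\,(N^p{}_aN^q{}_b-N^p{}_bN^q{}_a),\qquad Q^{pqr}_{abc}.
\eeq
They are antisymmetric in the upper indices and in the lower indices. We define the vector
\beq
V^p=-\tfrac12\big\langle s(1-s)\,Q^{pq}_{ab}\big\rangle K_q{}^{ab}.
\eeq
Since $-\langle s(1-s)\rangle=1$, it reduces to $K_q{}^{pq}$ at $E=1$. The first of Eqs.~(\ref{str}) gives
\beq
\nabla_pQ^p_a=s\,Q^{pq}_{ab}K_p{}^b{}_cE^c{}_q
=sD\big[N^p{}_a\tr(K_pEN)-N^p{}_bK_p{}^b{}_c(EN)^c{}_a\big].
\eeq
If $E$ is symmetric, so are $N$ and $EN$. The trace then vanishes, and the second term equals $\frac12sE_{da}Q^{dp}_{cb}K_p{}^{cb}$. Thus
\beq
\nabla_pX^p{}_a=E_{da}V^d\qquad\text{when }F=0 .
\label{div}
\eeq
Without any assumption on $F$, Eqs.~(\ref{str}) and the antisymmetry of the $Q$'s give
\beq
dF=-e_a\wedge K^a{}_b\wedge\theta^b ,
\label{dF}
\eeq
\beq
\nabla_pV^p=-\tfrac12\Big\langle s(1-s)\Big[Q^{pq}_{ab}\big(\tfrac12R^{ab}{}_{pq}+E^a{}_pE^b{}_q+K_p{}^a{}_cK_q{}^{cb}\big)
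+s\,Q^{pqr}_{abc}K_p{}^c{}_dE^d{}_rK_q{}^{ab}\Big]\Big\rangle .
\label{dV}
\eeq
No derivative of $E$ or $K$ appears on the right-hand sides. Hence $F$, $V$, $dF$ and $\nabla_pV^p$ are all convergent power series in $Z$, $\bar\nabla Z$, $h$, $\bar\nabla h$ and $\bar\nabla\bar\nabla h$, and they vanish in the vacuum. \emph{All four are analytic maps from a neighbourhood of zero in $\C^{k+2}\times\C^{k+1}$ to $\C^k$.} This is where the dRGT structure is used. The Riemann tensor in Eq.~(\ref{dV}) does no harm, because $h$ has one more derivative than $Z$.

For $M\ne0$, the Bianchi identity and Eq.~(\ref{div}) require $V=0$. Instead of imposing $F=V=y=0$ directly, we solve the system
\begin{align}
\A_0&\equiv{\cal E}_{\mn}-\nabla_{(\mu}y_{\nu)}+\tfrac12g_{\mn}\nabla^\rho y_\rho+M^2X_{(\mn)}-J_{\mn}=0,\label{A0}\\
\A_1&\equiv2V-\dd F+2\mu^{-2}\,d\dd V=0,\label{A1}\\
\A_2&\equiv2\,dV+(\dd d+\mu^2)F=0 .\label{A2}
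\end{align}
Here $\mu^2=2(n-1)$, $V$ is regarded as a one-form, and $\dd$ is the codifferential of $g$, so that $\dd V=-\nabla_pV^p$. Each term of $\A_1$ and $\A_2$ has at most one derivative acting on $F$, $V$, $dF$ or $\dd V$. Therefore $\A=(\A_0,\A_1,\A_2)$ maps
\beq
(h,\xi,B)\in\C^{k+2}\times\C^{k+1}\times\C^{k+1}\quad\text{to}\quad\C^k\times\C^{k-1}\times\C^{k-1}.
\eeq
It is as smooth as $J$ in all its arguments, including $M^2$ and $\sigma$.

Let us linearize $\A$ at the vacuum, with $M=0$ and $\sigma=0$. There $\A_0$ does not depend on $Z$. With $\hat h=h-\frac12\bar g\,\tr h$ and the Lichnerowicz operator $\Delta_L$, we have
\beq
\delta\A_0=\tfrac12\big(\Delta_L+2(n-1)\big)\hat h=\tfrac12\big[(-\bar\nabla^2-2)\hat h+2\bar g\,\tr\hat h\big].
\eeq
For $h=0$, Eq.~(\ref{lin}) gives $\delta F=-d\xi-2B$ and $\delta V=-\dd B+\frac12\mu^2\xi$. The mixed terms in Eqs.~(\ref{A1}) and (\ref{A2}) cancel, leaving
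\beq
\delta\A_1=(\Delta_H+\mu^2)\xi,\qquad \delta\A_2=-2(\Delta_H+\mu^2)B .
\eeq
Here $\Delta_H=d\dd+\dd d$, which equals $-\bar\nabla^2-p(n-p)$ on $p$-forms in the background. The linearization is thus triangular, with bounded off-diagonal blocks. Up to nonzero factors its diagonal blocks are $-\bar\nabla^2+c$, where $c=-2$ for the traceless part of $h$, $c=2(n-1)$ for its trace, $c=n-1$ for $\xi$, and $c=2$ for $B$.

We claim that
\beq
-\bar\nabla^2+c:\ \C^{j+2}\to\C^{j}\quad\text{is an isomorphism for all }c\ge-2,\ j\ge0 .
\label{iso}
\eeq
We use a barrier argument, as in Ref.~\cite{GL}. It suffices to work on hyperbolic space. For both choices of $r$, direct differentiation gives $-\bar\nabla^2w\ge\beta(n-1-\beta)w$. If $(-\bar\nabla^2+c)\psi=\chi$, Kato's inequality gives $(-\bar\nabla^2+c)|\psi|\le|\chi|$ wherever $\psi\ne0$. At a positive interior maximum $m$ of $|\psi|/w$ we have $\bar\nabla^2(mw-|\psi|)\ge0$, and hence
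\beq
\big[c+\beta(n-1-\beta)\big]\,m\le\sup|\chi|/w .
\label{max}
\eeq
The bracket is positive by Eq.~(\ref{beta}). Consider the Dirichlet problem on $r\le r_0$, which is compact once $\tau$ is periodic. By Eq.~(\ref{max}) it has no kernel, so it is solvable by the Fredholm alternative, with a bound independent of $r_0$. Interior Schauder estimates allow us to take $r_0\to\infty$ along a subsequence, and give $\|\psi\|_{j+2}\le C\|\chi\|_j$.

For uniqueness, let $\chi=0$ and replace $\beta$ by a slightly smaller exponent that still obeys Eq.~(\ref{beta}). Then $|\psi|/w$ tends to zero at infinity, and Eq.~(\ref{max}) forces $\psi=0$. The operator commutes with translations of $\tau$ and with the Lorentzian complex conjugation. By uniqueness its inverse therefore preserves the classes (S) and (T). This proves the claim.

The implicit function theorem now gives a locally unique solution $(h,Z)$ of $\A=0$ for all $(M^2,\sigma)$ near $(0,0)$. It is twice continuously differentiable in $(M^2,\sigma)$, and analytic if $J$ is. For $\sigma=0$ the vacuum is a solution for every $M$, so $(h,Z)$ vanishes there. The mean value theorem, applied to the $\sigma$ derivative and to the mixed derivative, gives the two bounds in our statement.

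It remains to show that this solves the original equation. For small $h$, the operators $\Delta_H+\mu^2$ of $g$ on functions and on two-forms, and $-\nabla^2-{\rm Ric}$ on one-forms, are small perturbations of operators covered by Eq.~(\ref{iso}). Hence they have no kernel in $\C^2$. Applying $\dd$ to Eq.~(\ref{A1}) gives
\beq
(\Delta_H+\mu^2)\,\dd V=0,
\eeq
so $\dd V=0$. Then Eq.~(\ref{A1}) reads $2V=\dd F$, and Eq.~(\ref{A2}) becomes
\beq
(\Delta_H+\mu^2)F=0 .
\eeq
Thus $F=0$ and $V=0$. It follows that $E=\sqrt{g^{-1}f}$, and $X$ is symmetric and conserved by Eq.~(\ref{div}). Since ${\cal E}$ and $J$ are also conserved, the divergence of Eq.~(\ref{A0}) is
\beq
\nabla^2y_\nu+R_\nu{}^\mu y_\mu=0 ,
\eeq
so $y=0$. Equation~(\ref{A0}) is then Eq.~(\ref{feq}), and at $M=0$ it is the massless equation.

Conversely, a solution of Eq.~(\ref{feq}) with $M>0$ and $y=F=0$ has $V=0$ by Eq.~(\ref{div}). It solves $\A=0$, which gives the uniqueness. This completes the proof. Note also that $\phi$ is uniformly $C^1$-close to the identity and approaches it as $r\to\infty$. It is therefore a diffeomorphism onto its image, and one may pass to the unitary gauge $f=\bar g$.

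Let us check that the conditions (\ref{src}) cover the sources of interest. For any symmetric tensor $\sigma\in\C^k$, put
\beq
J_{\mn}=\sigma_{\mn}+2\nabla_{(\mu}Y_{\nu)}-g_{\mn}\nabla^\rho Y_\rho,\qquad
\nabla^2Y_\nu+R_\nu{}^\mu Y_\mu=-\nabla^\mu\sigma_{\mn}.
\eeq
By Eq.~(\ref{iso}), $Y\in\C^{k+1}$ is unique and analytic in $(h,\sigma)$, and $J$ is conserved. If $\sigma$ is conserved in the background, then $J(0,\sigma)=\sigma$. If $h_0\in\C^{k+2}$ is any small solution of the massless equation in harmonic gauge, we may take its own stress tensor for $\sigma$. Hence every such solution is a limit of massive solutions.

Ordinary matter is also included. In class (S), take a perfect fluid at rest with pressure $p=\sigma\,\Pi(n_0)$ and density $\rho=-p-n_0\,dp/dn_0$. Here $n_0=\sqrt{-g_{tt}}$ and $\Pi$ is a smooth function vanishing for large $n_0$. The Euler equation then holds in every stationary metric. For $n=4$ one may also take a scalar field of squared mass $-2$. The datum $\sigma=\Phi_0$ is any background solution in the chosen class whose derivatives through H\"older order $(k+2,1/2)$ are $O(1/\cosh r)$. The correction $\Phi-\Phi_0\in\C^{k+2}$ follows from Eq.~(\ref{iso}), and the stress tensor lies in $\C^k$ because $\beta<2$.

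We can now compare with the linear theory. To first order, Eq.~(\ref{dV}) with $V=0$ reads $\delta R+2(n-1)\tr(E-1)=0$. The trace of Eq.~(\ref{feq}) then gives
\beq
(n-1)\Big(M^2+\frac{n-2}{\ell^2}\Big)\tr(E-1)=J^\mu{}_\mu .
\label{trace}
\eeq
For $n=4$ the coefficient is $3M^2-2\Lambda$, the denominator in the amplitude of Refs.~\cite{POR,MYU}. The continuity of that amplitude for our sources is the term linear in $\sigma$ of Eq.~(\ref{main}). For analytic $J$ our result says that the whole tree expansion converges, with a radius that stays finite as $M\to0$. The limit $Z_0$ obeys $F=V=0$ in the metric $\bar g+h_0$. This is a nonlinear Proca equation of squared mass $\mu^2=2(n-1)/\ell^2$, in agreement with Ref.~\cite{DHJ} for $n=4$, and it does not act back on $h_0$.

Consider next the scaling $M^2=b\Lambda^2$ in four dimensions. Then $M^2\ell^2=3b|\Lambda|$, so the right-hand side of Eq.~(\ref{main}) is $O(|\Lambda|)\|\sigma\|$ as $\Lambda\to0$. However, $\sigma$ is measured in units of $\ell$, so we have assumed that $GT_{\mn}$ stays small compared with $|\Lambda|$. This assumption cannot simply be dropped. We show this by adapting to an AdS reference metric an obstruction that Albertini, Ko\.zuszek and Wiseman \cite{AKW} found for a flat one (see also \cite{REN}).

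Take $n=4$ and the minimal model $a_2=a_3=a_4=1$. Suppose that $g$ and $f$ are invariant under a time reflection, and that $E$ has positive eigenvalues $\lambda_a$. In this model $X=\tr(E-1)-(E-1)$, and $-\langle s(1-s)s^j\rangle=\delta_{j0}$ for $j\le2$. The averages in $V$ and in Eq.~(\ref{dV}) therefore reduce to the value at $s=0$. For $M>0$ we obtain $K_q{}^{pq}=0$ and
\beq
R=-2S_2(E)+K_{abc}K^{bca}.
\label{Rmin}
\eeq
On the fixed slice of the reflection we diagonalize $E$ by a spatial rotation. Components of $K$ with an odd number of time indices vanish there. The terms of $K_{abc}K^{bca}$ with a repeated index are then minus squares. The others add up to $2(uv+vq+qu)$, where $(u,v,q)=(K_{123},K_{231},K_{312})$. Equation~(\ref{dF}) with $F=0$ gives $(\lambda_2+\lambda_3)u+(\lambda_3+\lambda_1)v+(\lambda_1+\lambda_2)q=0$, so that
\beq
uv+vq+qu=-\frac{\lambda_2u^2+\lambda_1v^2+\lambda_3(u+v)^2}{\lambda_1+\lambda_2}\le0 .
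\eeq
Hence $R<0$. The trace of Eq.~(\ref{feq}) is $-R+4\Lambda+3M^2(\tr E-4)=8\pi GT^\mu{}_\mu$. At every point of the slice we conclude that
\beq
8\pi G\,(\rho-p_1-p_2-p_3)<4|\Lambda|+12M^2 .
\label{bound}
\eeq
A static nonrelativistic star of fixed density violates this bound once $|\Lambda|$ and $M^2$ are small enough, whatever their ratio. The minimal model then has no such solution, although Einstein's theory does. Thus $M^2\propto\Lambda^2$ does not by itself guarantee a smooth limit beyond linear order. The scale $G\rho\sim|\Lambda|$ suggested by Eq.~(\ref{trace}) cannot be improved for the dRGT family as a whole.

Some comments on the method and its limits are in order. The use of the harmonic gauge and the implicit function theorem near hyperbolic space follows Ref.~\cite{GL}. Complex Riemannian metrics were used to construct stationary solutions with $\Lambda<0$ in Ref.~\cite{CDK}. The constraints have also been used to formulate the time evolution of dRGT gravity with a flat reference metric \cite{DKTW}. The new step here is the system (\ref{A1})--(\ref{A2}), which treats all the potentials at once and is invertible at $M=0$.

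Our result is classical, and its constants are not explicit. It does not cover black holes or the general initial value problem. Nor does it cover dense sources in non-minimal models, where the Vainshtein mechanism \cite{VAI} may operate. The relation $M^2\propto\Lambda^2$ is here a choice of parameters, although it arises dynamically for locally localized gravity \cite{KR}.

To conclude, the absence of the vDVZ discontinuity in AdS space extends from the propagator to exact solutions of nonlinear massive gravity. For sources that are small on the AdS scale, the massive solution exists for all small $M$, is locally unique, and approaches the Einstein or Einstein-Gauss-Bonnet solution at the rate $M^2\ell^2$.

\end{document}
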